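\documentclass[pra,aps,reprint,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ev}[1]{\langle#1\rangle}
\newcommand{\nr}[1]{\|#1\|_\rho}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{Stimulated adiabatic passage in a dissipative Rydberg superatom
of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that adiabatic passage through a decaying intermediate state
prepares exactly one Rydberg excitation in a blockaded ensemble of any
number $N$ of atoms. We obtain the leading failure probability in closed
form, including dephasing, with an error bound that is uniform in $N$.
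It falls as $1/N$, and a duration proportional to $\ln N$ suffices.
Some growth of the duration is necessary: for fixed pulses and no
dephasing, the time-averaged excitation probability tends to $1/2$ as
$N\to\infty$. We also find the exact large-$N$ stationary excitation
probability,
$(\Omega_{ge}^2+\Omega_{er}^2)/(\Omega_{ge}^2+2\Omega_{er}^2)$,
where the standard superatom formula gives unity.
\end{abstract}

\maketitle

\section{Introduction}

An ensemble smaller than the Rydberg blockade radius can hold only one
Rydberg excitation \cite{Lukin,Review}. Creating that excitation without
knowing the atom number $N$ is useful for sources of single atoms and
photons, and remains an active problem \cite{Li,Aggarwal}. Chirped or
far-detuned pulses can do this coherently \cite{Beterov}. Resonant
stimulated adiabatic passage (STIRAP) of stable atoms cannot, because its
outcome depends on the parity of $N$ \cite{Moller}.

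Petrosyan and M\o lmer \cite{PM} discovered that decay of the
intermediate state removes this dependence. They solved the master
equation numerically for $N\le6$, found one excitation with probability
at least $0.98$, and argued that larger ensembles are more robust.
Simulations of a related filtering scheme reach $N=10$ \cite{PRM}.
Larger ensembles are usually described by the formula
\begin{equation}
P_1=\frac{N\ev{\sg_{rr}}}{(N-1)\ev{\sg_{rr}}+1},
\label{SA}
\end{equation}
where $\ev{\sg_{rr}}$ is the Rydberg population of an isolated atom
\cite{Honer,PHF,G1}. It follows from rate equations. G\"arttner
\textit{et al.} found deviations from it in few-atom simulations
\cite{G1} and in a fourth-order weak-probe expansion of the stationary
state \cite{G2}. We know of no controlled theory of the transfer for
general $N$.

Here we give such a theory for the model of Ref.~\cite{PM} with perfect
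blockade. We derive the failure probability for every $N$, with a
remainder bounded independently of $N$. We then show that fixed pulses
fail in a sufficiently large ensemble without dephasing, and we
determine the stationary state population that replaces Eq.~(\ref{SA})
in that limit. All results are analytical.

\section{Adiabatic passage in a blockaded ensemble}

\subsection{A single atom}

Resonant fields with Rabi frequencies $a=\Omega_{ge}$ and $b=\Omega_{er}$
drive the ladder $\ket g\leftrightarrow\ket e\leftrightarrow\ket r$.
We set $\hbar=1$, write $\sg_{uv}=\ket u\bra v$, and choose the phases of
the states so that
\[
-iH=a(\sg_{eg}-\sg_{ge})+b(\sg_{re}-\sg_{er}).
\]
State $\ket e$ decays to $\ket g$ at rate $\Ga=2\ka$. Coherences with
$\ket r$ dephase at rate $\ga$, through the jump operator
$\sqrt{2\ga}\,\sg_{rr}$. The dark state is proportional to
$\ket r+\ep\ket g$ with $\ep=b/a$, and STIRAP consists in lowering $\ep$
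to zero. Decay and dephasing in single-atom STIRAP were analyzed in
Refs.~\cite{Ivanov}.

A blocked atom is a driven two-level atom. In the basis $(g,e)$ its state
obeys $\dot\tau=G\tau+\tau G^T+\Ga p\,\sg_{gg}$, where
\[
G=\begin{pmatrix}0&-a\\a&-\ka\end{pmatrix},\qquad
\tau=\begin{pmatrix}1-p&s\\s&p\end{pmatrix}.
\]
Hence $\dot p=2as-\Ga p$ and
$\frac{d}{dt}\det\tau=\Ga(p^2-\det\tau)$. The stationary solution is
\begin{equation}
p=\frac{a^2}{2a^2+\ka^2},\qquad s=\frac{\ka p}{a},\qquad\det\tau=p^2 .
\label{tau}
\end{equation}
Except in Sec.~\ref{sec:zeno}, $\tau$ denotes this solution at the
current value of $a$.

\subsection{The master equation for $N$ atoms}

The atoms see the same fields and decay independently. We keep the
sectors with zero and one Rydberg excitation, with projectors
$\Pi_{0},\Pi_1$ and probabilities $P_{0},P_1$. Finite blockade and decay
of $\ket r$ are restored in Sec.~\ref{sec:imp}. For $u,v\in\{g,e\}$ let
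\[
S_{uv}=\sum_j\sg_{uv}^j,\qquad Y_u=\sum_j\sg_{ur}^j .
\]
The operator $Y_u$ maps sector 1 to sector 0. It satisfies
$Y_uY_v^\dag=S_{uv}\Pi_0$, so $\|Y_u\|\le\sqrt N$.

Observables evolve with the generator
$\mc LX=\mc L_0X+[X,\mc V]+\mc L_\ga X$, where
\begin{gather*}
\mc L_0X=[X,\mc A]+\Ga\sum_j\sg_{eg}^jX\sg_{ge}^j-\ka\{S_{ee},X\},\\
\mc A=a(S_{eg}-S_{ge}),\qquad\mc V=b(Y_e^\dag-Y_e),
\end{gather*}
and $\mc L_\ga$ describes dephasing. The part $\mc L_0$ acts on each atom
separately, and $\mc L_0Y_u=\sum_vG_{uv}Y_v\equiv(GY)_u$. For $\ga=0$,
\begin{equation}
\mc LY_u=(GY)_u+bS_{ue}\Pi_0-bY_e^\dag Y_u .
\label{LY}
\end{equation}

We write $\nr X=\ev{X^\dag X}^{1/2}$ for the norm in the current state
$\rho$, and $\|X\|$ for the operator norm. Our main tool is the product
rule for Lindblad generators \cite{Lindblad}. For any operator $O(t)$
with $O=\Pi_0O$ it gives
\begin{gather}
\frac{d}{dt}\nr O^2=2\re\ev{O^\dag\mc KO}+\mc N(O),\label{prod}\\
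\mc KO=\partial_tO+\mc L_0O-\ga O\Pi_1+O\mc V,\nonumber\\
\mc N(O)=\sum_k\left(\Ga\nr{[\sg_{ge}^k,O]}^2
+2\ga\nr{O\sg_{rr}^k}^2\right).\nonumber
\end{gather}

\section{Excitation probability for any atom number}

For the delayed Gaussian pulses of Ref.~\cite{PM}, the ratio $b/a$ is
exactly exponential. We therefore take
\begin{equation}
\ep(t)=e^{-\nu t},\qquad0\le t\le T,
\label{ramp}
\end{equation}
where $t=0$ is the moment at which the pulses cross. We assume
\begin{equation}
0<a_-\le a(t)\le a_+,\quad|\dot a|\le K\nu a,\quad\ga\le K\nu ,
\label{hyp}
\end{equation}
with fixed $a_\pm$ and $K$. With $w=\Ga p\ep^2$, define the rates
\begin{align}
\la&=Nw,\label{rates}\\
\la_-&=2\ga\ep^2+\frac{\Ga\ep^2}{a^2}
\Big[\Big(\nu-\frac{N-1}{2}w\Big)^2+\frac{N-1}{4}hw^2\Big],\nonumber
\end{align}
where
\begin{equation}
h=\frac{2\zeta^2(17\zeta^2+70\zeta+48)}
{(\zeta+2)(9\zeta^2+40\zeta+12)},\qquad\zeta=\frac{a^2}{\ka^2}.
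\label{h}
\end{equation}
In error terms, rates are measured in units of $\Ga$. The letters $c$ and
$C$ denote positive constants that may change from line to line and
never depend on $N$.

\textit{Result 1.} There are $c$ and $C$, depending only on $\Ga$,
$a_\pm$ and $K$, with the following property. Let $\nu\le c$ and
$N\ep_T^2\le c$, where $\ep_T=\ep(T)$, and put $\mc E=(\nu^2+\ga)/N$.
Then, for every $N\ge1$ and every initial state,
\begin{gather}
|P_0(T)-\bar P_0|\le C\big(\sqrt\nu\,\mc E+\ep_T\sqrt{\mc E}
+\ep_T^2+e^{-c/\nu}\big),\label{main}\\
\bar P_0\equiv\int_0^T\!dt\,\la_-(t)\,e^{-\int_t^T\la}
\le C(\mc E+\ep_T^2).\nonumber
\end{gather}
In particular, let $a$ be constant and $T\ge\ln(N/\nu^3)/(2\nu)$. Then
\begin{equation}
P_0(T)\simeq\frac1{Np}\left[\frac{2\ga}{\Ga}+\frac{\nu^2}{a^2}
\Big(1+2(h-1)\frac{N-1}{N^2}\Big)\right],
\label{law}
\end{equation}
with relative error $O(\sqrt\nu)$ and additive error $O(e^{-c/\nu})$,
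both uniform in $N$.

One pulse pair thus serves all $N\le N_{\max}$. Its failure probability
vanishes as $\nu\to0$, and its duration grows only as $\ln N_{\max}$.

The parameters of Ref.~\cite{PM} provide a check, although they are not
deep in the asymptotic regime. There $\nu=0.53\,\mu\mathrm s^{-1}$, and
the integral $\bar P_0$ is dominated by times near the peak of $a$, where
$p=0.33$. This gives $\nu^2/(a^2p)=0.0024$. With the dephasing used
there, $2\ga/(\Ga p)=0.10$. Rydberg decay adds about $0.01$.
Equation~(\ref{law}) then gives $P_1\approx0.99$ without dephasing, and
$0.89$ ($N=1$) and $0.97$ ($N=6$) with it. The reported values are
$\ge0.98$, $0.9$ and $0.97$.

The next two results show what happens if the upper field is not lowered
far enough for the given $N$.

\textit{Result 2.} Let $\ga=0$, and let $a$ and $b$ be any fixed,
positive, continuously differentiable pulses on $[0,T]$. If all atoms
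start in $\ket g$, then for any $0<t_1<t_2\le T$,
\begin{equation}
\frac1{t_2-t_1}\int_{t_1}^{t_2}P_1\,dt=\frac12+O(N^{-1/14}).
\label{half}
\end{equation}
This includes the Gaussian pulses of Ref.~\cite{PM}.

\textit{Result 3.} Let $\ga=0$, and let $a,b>0$ be constant. Every
stationary state has
\begin{equation}
P_1=\frac{a^2+b^2}{a^2+2b^2}+O(N^{-1/4}).
\label{ss}
\end{equation}
The limit does not depend on $\Ga$. For $a=b$ it is $2/3$, whereas
Eq.~(\ref{SA}) tends to one.

\subsection{Analysis of the transfer}

We prove Result 1 by constructing an operator $O$ whose squared norm is
close to $P_0$ and obeys a rate equation. The use of correction terms
for this purpose follows the perturbed test function method \cite{PSV}.

Put $\beta=\sqrt N\ep$ and $\om=\nu+\beta^2$, so that
$c\beta^2\le\la\le C\beta^2$. Fix a small constant $\beta_*$, and let
$t_*$ be the time at which $\beta=\beta_*$. We work on $[t_*,T]$ and
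assume nothing about the state at $t_*$. The hypothesis on $\ep_T$ lets
us take $\beta(T)\le\beta_*/2$, so that $\int_{t_*}^T\la\ge c/\nu$.

\textit{The test operator.} The operator $O_1=\Pi_0-\ep Y_g$ annihilates
an atom in the dark state, and it commutes with every $\sg_{ge}^k$.
From Eq.~(\ref{prod}) and $\Pi_0=O_1+\ep Y_g$,
\begin{equation}
\mc KO_1=-a\ep^2S_{ge}O_1-\mu Y_g
-a\ep^3\sum_{j\ne k}\sg_{gr}^jx_k ,
\label{KO1}
\end{equation}
where $x=\sg_{ge}-s$ and $\mu=-(\nu+\ga)\ep+(N-1)as\ep^3$.

We cancel the fluctuating terms with three two-level operators,
\begin{gather*}
\ell=[p\,\sg_{eg}-(1-p)\sg_{ge}]/\ka+(p/a)\sg_{ee},\\
A=(\mc L_0-\ka)\mc M^{-1}x,\qquad B=a\mc M^{-1}x,
\end{gather*}
where $\mc M=\mc L_0^2-\ka\mc L_0+a^2$. This map is invertible, because
the roots of $z^2-\ka z+a^2$ have positive real parts and the
eigenvalues of $\mc L_0$ do not. The three operators satisfy
\begin{equation}
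\mc L_0\ell=x,\quad\mc L_0A=x-aB,\quad\mc L_0B=aA+\ka B .
\label{AB}
\end{equation}
With $\Lambda=\sum_j\ell_j$, define
\begin{gather*}
O=(1+a\ep^2\Lambda)O_1+O_3,\\
O_3=\frac\mu a\Big(Y_e-\frac\ka aY_g\Big)
+a\ep^3\sum_{j\ne k}(\sg_{gr}^jA_k+\sg_{er}^jB_k).
\end{gather*}
By Eq.~(\ref{AB}), $\mc L_0O_3$ cancels the last two terms of
Eq.~(\ref{KO1}). Also
$\mc L_0(\Lambda O_1)=(S_{ge}-Ns)O_1+\Lambda\mc L_0O_1$, and
$Nas\ep^2=\la/2$. Therefore $\mc KO=-\frac\la2O+R$, with
\begin{align*}
R={}&\tfrac\la2(O-O_1)+\partial_t(a\ep^2\Lambda)\,O_1
+a\ep^2\Lambda\,\mc KO_1\\
&+(\partial_t-\ga)O_3+bO_3Y_e^\dag .
\end{align*}

\textit{Norm estimates.} Let $Z=\nr O^2$ and
$y^2=\nr{Y_g}^2+\nr{Y_e}^2\le2N$. The operator $O_3$ is a combination of
$Y_g$ and $Y_e$, multiplied on the left by operators of norm at most
$C\ep\om$. Hence $\nr{O-O_1}\le C(\beta^2\nr{O_1}+\ep\om y)$ and
$\nr{bO_3Y_e^\dag}\le C\beta^2\om\sqrt{P_0}$. For small $\beta_*$ it
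follows that
\begin{gather}
\nr{O_1}\le C(\sqrt Z+\ep\om y),\nonumber\\
|\sqrt{P_0}-\sqrt Z|\le C(\beta^2\sqrt Z+\ep y),\label{PZ}\\
\nr R\le C(\beta^2\om\sqrt Z+\ep\om^2y).\nonumber
\end{gather}

Next consider $\mc N(O)$. We have
$[\sg_{ge}^k,O]=a\ep^2[\sg_{ge}^k,\ell_k]O_1+J_k$, where
\begin{align*}
J_k={}&\sg_{gr}^k\Big(\frac\mu a+a\ep^3\sum_{j\ne k}B_j\Big)\\
&+a\ep^3\sum_{j\ne k}\big(\sg_{gr}^j[\sg_{ge},A]_k
+\sg_{er}^j[\sg_{ge},B]_k\big).
\end{align*}
The operator $W=\Ga\sum_kJ_k^\dag J_k$ has norm at most $C\ep^2\om^2$.
Further, $\|O\sg_{rr}^k+\ep\sg_{gr}^k\|\le C\ep\om$. Thus
\begin{multline}
|\mc N(O)-\ev W-2\ga\ep^2P_1|\\
\le C\ep^2\big(\ga\om+\beta\om\nr{O_1}+\beta^2\nr{O_1}^2\big).
\label{noise}
\end{multline}

\textit{Bounds uniform in $N$.} Let $m=NZ$. We insert Eqs.~(\ref{PZ})
and (\ref{noise}) into Eq.~(\ref{prod}) and use
$\beta\om^2y\sqrt m\le\beta\om m+\beta\om^3y^2$. This gives
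\begin{equation}
\dot m\le-(\la-C\beta\om)m+C\beta\om^3y^2+C\beta^2(\om^2+\ga).
\label{mdot}
\end{equation}
To control $y$, let $M(a)>0$ solve $G^TM+MG=-1$. It exists because both
eigenvalues of $G$ have negative real parts. The quantity
$\Upsilon=\sum_{uv}M_{uv}\ev{Y_u^\dag Y_v}$ lies between $cy^2$ and
$Cy^2$. Since $\mc KY_u=(GY)_u-\ga Y_u+bS_{ue}\Pi_0$ and
$\mc N(Y_u)\le C$, we have
$\dot\Upsilon\le-y^2/2+C\beta y\sqrt{NP_0}+C$. With Eq.~(\ref{PZ}),
\[
\dot\Upsilon\le-c(\Upsilon-\Upsilon_0)+C\beta^2m
\]
for a constant $\Upsilon_0$. Let
$\Phi=m+\eta\max(\Upsilon-\Upsilon_0,0)$. Choosing first the constant
$\eta$, and then $\beta_*$ and $\nu$, small enough, we obtain
\begin{equation}
\dot\Phi\le-(\la/2-C\beta\nu)\Phi+C\beta\om,\quad\Phi(t_*)\le CN .
\label{Phi}
\end{equation}

These inequalities are integrated using $\int\beta\nu\,dt\le\beta_*$ and,
for fixed $l\ge0$,
\begin{equation}
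\int_0^t\!dt'\,\beta\om^l\,e^{-c\int_{t'}^t\la}\le C\om(t)^{l-1/2}.
\label{int}
\end{equation}
To verify Eq.~(\ref{int}), substitute $\beta\,dt'=-d\beta/\nu$ and note
that $\int_{t'}^t\la\ge c[\beta(t')^2-\beta(t)^2]/\nu$.

Let $D(t)=N\exp(-c\int_{t_*}^t\la)$, with $c$ reduced whenever needed.
Equation~(\ref{Phi}) gives $\Phi\le C(1+D)$. Returning to
Eq.~(\ref{mdot}), with $\beta^2\le\beta\sqrt\om$, we find
\begin{equation}
\begin{gathered}
y^2\le C(1+D),\qquad m\le C(\om^2+\ga+D),\\
NP_0\le C(\om+D).
\end{gathered}
\label{apriori}
\end{equation}

\textit{The rate of return.} It remains to evaluate $\ev W$. The operator
$W$ acts in sector 1. It is a combination of sums over $d\le3$ distinct
atoms, with coefficients $O(\ep^2\om^2N^{1-d})$. Each such sum has norm
at most $CN^{d-1}$, and $\mc L_0$ acts on its $d$-atom summand as a
finite matrix independent of $N$. Under $e^{\mc L_0t}$, terms that move
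the Rydberg excitation between atoms decay exponentially. The others
relax exponentially to their averages in $\tau$.

Write $|X|_\tau^2=\tr\,\tau X^\dag X$. Since $\tr\,\tau B=0$, the limit
of $e^{\mc L_0t}W$ is $\bar W\Pi_1$, where
\begin{gather*}
\bar W=\Ga\big[\mu^2/a^2+(N-1)a^2\ep^6h_0\big],\\
h_0=|B|_\tau^2+|[\sg_{ge},A]|_\tau^2+|[\sg_{ge},B]|_\tau^2 .
\end{gather*}
The identity $\tr\,\tau\mc L_0(A^\dag A+B^\dag B)=0$, the product rule
and Eq.~(\ref{AB}) give $h_0=-\tr(\tau A^\dag x)/\ka$. Explicitly,
\begin{align*}
A={}&\frac{6a(2\ka^2+a^2)(\sg_{ee}-p)
-\ka(6\ka^2+5a^2)(x+x^\dag)}{9a^4+40a^2\ka^2+12\ka^4}\\
&-\frac{\ka(x-x^\dag)}{a^2+2\ka^2}.
\end{align*}
The required averages are $\tr\,\tau(\sg_{ee}-p)x=-ps$,
$\tr\,\tau(x+x^\dag)x=p(4p-1)$ and $\tr\,\tau(x^\dag-x)x=p$. They yield
$a^2h_0=s^2h$, with $h$ as in Eq.~(\ref{h}). Hence
$\bar W+2\ga\ep^2=\la_-+O(\ga\ep^2\om)$.

Now put $W'=-\int_0^\infty dt\,(e^{\mc L_0t}W-\bar W\Pi_1)$ at frozen
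parameters. Then $\mc L_0W'=W-\bar W\Pi_1$ and $\|W'\|\le C\ep^2\om^2$.
Its explicit time derivative and its dephasing are
$O(\nu\ep^2\om^2)$ in norm, and $\|\mc V\|\le C\beta$. Consequently
\begin{equation}
\frac d{dt}\ev{W'}=\ev W-\bar WP_1+O\big((\beta+\nu)\ep^2\om^2\big).
\label{Wp}
\end{equation}

\textit{The rate equation.} Let $m'=N(Z-\ev{W'})$. We combine
Eqs.~(\ref{prod}), (\ref{PZ}), (\ref{noise}) and (\ref{Wp}), and bound
each remainder with Eq.~(\ref{apriori}). This includes the remainder
from replacing $P_1$ by one. The result is
\[
|\dot m'+\la m'-N\la_-|\le C\beta\om(\om^2+\ga+D).
\]
Equation~(\ref{int}) then gives, with $\om_T=\om(T)$,
\[
|Z(T)-\bar P_0|\le C\sqrt{\om_T}\,(\om_T^2+\ga)/N+Ce^{-c/\nu}.
\]
The exponential term covers the initial value at $t_*$ and the part of
$\bar P_0$ from $t<t_*$. Equation~(\ref{int}) also gives
$\bar P_0\le C(\om_T^2+\ga)/N$. Inserting $\om_T=\nu+N\ep_T^2$ and using
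Eq.~(\ref{PZ}) proves Eq.~(\ref{main}).

For constant $a$, substitute $\xi=\la/(2\nu)$ in $\bar P_0$ and extend
the range to $0<\xi<\infty$. Under the stated condition on $T$, this
costs $O(\nu^2\mc E+e^{-c/\nu})$. The integral becomes
\begin{align*}
\frac1{Np}\int_0^\infty\!d\xi\,e^{-\xi}\Big\{\frac{2\ga}\Ga
+\frac{\nu^2}{a^2}\Big[&\Big(1-\frac{N-1}N\xi\Big)^2\\
&+\frac{N-1}{N^2}h\xi^2\Big]\Big\},
\end{align*}
which is Eq.~(\ref{law}). This completes the proof of Result 1.

\subsection{Zeno freezing of a large ensemble}
\label{sec:zeno}

In this and the next subsection $\ga=0$. The number $n=S_{ee}+\Pi_1$ of
excited atoms commutes with $\mc V$. We split sector 1 into a part
coupled to the upper field, $\Pi_c=Y_e^\dag n^{-1}Y_e$, and a decoupled
part, $\Pi_d=\Pi_1-\Pi_c$, on which $Y_e$ vanishes. Their probabilities
are $P_c$ and $P_d$.

Sector 0 and the coupled part form a Jaynes-Cummings ladder with
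energies $\pm b\sqrt n$ \cite{Moller}. Because
$[\sg_{ge}^k,Y_e^\dag]=0$, spontaneous emission never takes the system
off this ladder. Only the lower field does, and for large $N$ it is
detuned by $b\sqrt{Np}$. This is a Zeno effect caused by strong coupling
\cite{Facchi}, and it opposes the transfer. We now make this precise.

\textit{Fluctuations.} Let $\tau(t)$ be the two-level solution starting
from $\ket g$. Let $z$ be a Hermitian two-level operator with zero mean
in $\tau(t)$, and $F=\sum_jz_j$. We claim that
\begin{equation}
\ev{e^{\pm F/\sqrt N}}\le C .
\label{conc}
\end{equation}
To see this, evolve $z$ backward in time by $\dot z=-\mc L_0z$, which
keeps its mean zero. Put $E=e^{\theta F}$ with $\theta=\pm N^{-1/2}$.
On each atom $(\partial_t+\mc L_0)e^{\theta z}=O(\theta^2\|z\|^2)$.
Conjugation by $E^{\pm1/2}$ replaces $\ket e$ in $Y_e$ by
$e^{\pm\theta z/2}\ket e$, so it changes $\mc V$ by at most
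$Cb\sqrt N|\theta|\,\|z\|$. Therefore
\[
\frac d{dt}\ln\ev E\le C(\|z\|^2+b\|z\|).
\]
Initially $\ev E=[1+O(\theta^2)]^N\le C$, which proves
Eq.~(\ref{conc}).

The same bound holds in any stationary state, with $\tau$ from
Eq.~(\ref{tau}). In that case we integrate from $t=-\infty$, where $z$
vanishes exponentially. In both cases
$\delta S_{uv}=S_{uv}-N\tau_{vu}$ obeys $\nr{\delta S_{uv}}\le C\sqrt N$.

\textit{Antisymmetric pairs.} Define
\begin{align*}
Q_{uv}&=\sum_{j<k}(\ket{u_jr_k}-\ket{r_ju_k})(\bra{v_jr_k}-\bra{r_jv_k})\\
&=(S_{uv}+\delta_{uv})\Pi_1-Y_v^\dag Y_u .
\end{align*}
The matrix $\ev{Q_{uv}}$ is positive semidefinite. The element
$Q_{ee}=n\Pi_d$ commutes with $\mc V$, and
\begin{equation}
\mc LQ_{ee}=a(Q_{ge}+Q_{eg})-\Ga Q_{ee}.
\label{Q}
\end{equation}

Let $C_2=\sum_{j<k}(1-\mc P_{jk})$, where $\mc P_{jk}$ exchanges two
atoms. This operator commutes with the Hamiltonian, and $Q_{gg}\le C_2$.
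Applying the decay terms to a pair gives
\begin{multline}
\mc LC_2=\Ga S_{ee}(S_{ee}-1+\Pi_1)\\
-\Ga\sum_{j<k}(\sg_{ee}^j+\sg_{ee}^k)(1-\mc P_{jk})\le\Ga n^2 .
\label{C2}
\end{multline}

\textit{Early times.} The equation for $\det\tau$ shows that $p>0$ for
$t>0$. Since $a(0)>0$, we have $ct^2\le p\le Ct^2$ and $|s|\le Ct$ on
$[0,T]$. Thus $\ev{n^2}\le C(N^2t^4+N)$, and Eq.~(\ref{C2}) gives
$\ev{Q_{gg}}\le C(N^2t^5+Nt)$. By Eq.~(\ref{Q}),
$\frac d{dt}\ev{Q_{ee}}^{1/2}\le a\ev{Q_{gg}}^{1/2}$. Hence
\begin{equation}
q(t)\equiv\frac{\ev{Q_{ee}}}{Np}\le C(Nt^5+t).
\label{early}
\end{equation}

\textit{Later times.} Let $Y_f=Y_g-(s/p)Y_e$ and
$S_f=S_{ge}-(s/p)S_{ee}$. Equation~(\ref{Q}) and $\dot p=2as-\Ga p$ give
\[
\dot q=\frac{2a}{Np}\re\ev{(S_f-s/p)\Pi_1-Y_e^\dag Y_f}.
\]
By Eq.~(\ref{LY}),
\[
b\ev{Y_e^\dag Y_f}=b\ev{S_f\Pi_0}+\ev{(\partial_t+\mc L_0)Y_f}
-\frac d{dt}\ev{Y_f}.
\]
For $t\ge N^{-1/4}$ we have $|\ev{Y_g}|\le\sqrt N$ and
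$|\ev{Y_e}|\le\ev{S_{ee}}^{1/2}\le C\sqrt N\,t$. It follows that
$|\ev{Y_f}|\le C\sqrt N$ and
$|\ev{(\partial_t+\mc L_0)Y_f}|\le C\sqrt N/t$. The operator $S_f$ has
zero mean in $\tau$, so $\nr{S_f}\le C\sqrt N/t$. Therefore
\[
\dot q=\frac{2a}{Nbp}\frac d{dt}\re\ev{Y_f}+O(N^{-1/2}t^{-3}).
\]
An integration by parts gives $|q(t)-q(t_0)|\le CN^{-1/2}t_0^{-2}$ for
$t\ge t_0\ge N^{-1/4}$. We choose $t_0=N^{-3/14}$ and use
Eq.~(\ref{early}). Then $q$, and with it $P_d$, is $O(N^{-1/14})$ on
$[t_1,T]$.

Finally, Eq.~(\ref{LY}) with $u=e$ gives
\begin{equation}
\frac d{dt}\ev{Y_e}=bNp\,(P_0-P_c)+O(\sqrt N).
\label{bal}
\end{equation}
Thus $\int_{t_1}^{t_2}(P_0-P_c)\,dt=O(N^{-1/2})$. Since
$P_0+P_c+P_d=1$, Result 2 follows.

\subsection{The stationary state}

At constant fields, the slow leakage from the ladder is balanced by an
equally slow return. Equation~(\ref{bal}) gives $P_c=P_0+O(N^{-1/2})$,
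so we need only the ratio $P_d/P_0$.

\textit{Exact identities.} Introduce
$\Xi_u=\sum_{j\ne k}(\sg_{gr}^j\sg_{eu}^k-\sg_{er}^j\sg_{gu}^k)$,
that is,
\begin{align*}
\Xi_e&=(S_{ee}+1)Y_g-S_{ge}Y_e,\\
\Xi_g&=S_{eg}Y_g-(S_{gg}+1)Y_e .
\end{align*}
Direct multiplication gives
\begin{gather}
\Xi_e\mc V=0,\qquad\Xi_e=(n+1)Y_g\Pi_d,\nonumber\\
\mc L_0\Xi_e=a\Xi_g-\Ga\Xi_e,\label{Xi}\\
S_{ee}\Xi_g-S_{eg}\Xi_e=-C_2Y_e,\label{Cap}\\
[\sg_{ge}^k,\Xi_e]=\sg_{ge}^kY_g-\sg_{gr}^kS_{ge}.\label{com}
\end{gather}
Here we used $C_2=S_{ee}(S_{gg}+1)-S_{eg}S_{ge}$ in sector 0.

We also have $\Pi_d\sg_{ge}^k\Pi_c=0$,
$Y_e\sg_{ge}^k\Pi_d=-\sg_{gr}^k\Pi_d$ and $[Y_e,\mc A]=aY_g$. These imply
\begin{equation}
\mc L\Pi_d=-\frac{\Ga\,\Pi_d}{n-1}
-a\Big[Y_e^\dag\frac1{n(n+1)}\Xi_e+\mathrm{H.c.}\Big].
\label{Pd}
\end{equation}
The denominators are harmless: $n\ge2$ on the range of $\Pi_d$, and
$Y_e^\dag$ annihilates the state with $n=0$.

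For a Hermitian polynomial $f$ in the $S_{uv}$, stationarity of $f\Pi_0$
means $2b\,\re\ev{fY_e}=\ev{(\mc L_0f)\Pi_0}$. Put $\delta=n/(Np)-1$ and
take $f=1$, $S_{gg}$, $\delta$ and $C_2$. In each case $\mc L_0f$
vanishes at leading order when $S_{uv}$ is replaced by $N\tau_{vu}$.
For $C_2$ this is Eq.~(\ref{C2}) with $\det\tau=p^2$. Hence
\begin{equation}
\begin{aligned}
\re\ev{Y_e}&=0,&\re\ev{S_{gg}Y_e}&=O(N^{1/2}),\\
\re\ev{\delta Y_e}&=O(N^{-1/2}),&\re\ev{C_2Y_e}&=O(N^{3/2}).
\end{aligned}
\label{small}
\end{equation}

\textit{The size of $\Xi_e$.} Expanding the $S_{uv}$ about their means,
and commuting the fluctuations to the right of $Y_u$, gives
\begin{equation}
\Xi_g=(s/p)\Xi_e-NpY_e+R',\qquad\nr{R'}\le CN .
\label{lin}
\end{equation}
Thus $\mc L_0\Xi_e=-\ka\Xi_e-aNpY_e+aR'$. Equation~(\ref{com}) shows
that $\mc N(\Xi_e)\le CN^2$. Stationarity of $\Xi_e$ gives
$b\ev{Y_e^\dag\Xi_e}=\ev{\mc L_0\Xi_e}=O(N^{3/2})$.
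Equation~(\ref{prod}) with $O=\Xi_e$ then yields
$\nr{\Xi_e}^2\le CN^{5/2}+CN\nr{\Xi_e}$, so
\begin{equation}
\nr{\Xi_e}\le CN^{5/4}.
\label{Xismall}
\end{equation}
Together with Eqs.~(\ref{small}) and (\ref{lin}), this shows that
$\re\ev{\delta\,\Xi_e}$ and $\re\ev{\delta\,\Xi_g}$ are $O(N^{3/4})$.
Equation~(\ref{Cap}) therefore gives
\begin{equation}
p\,\re\ev{\Xi_g}=s\,\re\ev{\Xi_e}+O(N^{3/4}).
\label{ratio}
\end{equation}

\textit{Relation to $P_0$.} Stationarity of $Y_g$ and of $Y_g^\dag Y_g$
gives, respectively,
\[
\re\ev{Y_e^\dag Y_g}=\re\ev{S_{ge}\Pi_0},\quad
a\,\re\ev{Y_e^\dag Y_g}=b\,\re\ev{S_{eg}Y_g}.
\]
With Eq.~(\ref{small}) and the definition of $\Xi_g$,
\begin{equation}
b\,\re\ev{\Xi_g}=aNsP_0+O(N^{1/2}).
\label{rel0}
\end{equation}

\textit{Relation to $P_d$.} By Eq.~(\ref{conc}), $\ev{\delta^4}=O(N^{-2})$,
and $n<Np/2$ has probability $O(e^{-c\sqrt N})$. Hence
$(Np)^2/[n(n+1)]$ differs from $1-2\delta$ by a function of $n$ whose
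state norm is $O(1/N)$. This function commutes with $Y_e^\dag$.
Equations~(\ref{Pd}) and (\ref{Xismall}) thus give
\[
\Ga NpP_d=-2a\,\re\ev{Y_e^\dag(1-2\delta)\Xi_e}+O(N^{3/4}).
\]
Stationarity of $(1-2\delta)\Xi_e$ turns the expectation value into
$b^{-1}\re\ev{\mc L_0[(1-2\delta)\Xi_e]}$. By the product rule and
Eq.~(\ref{com}),
\[
\mc L_0(\delta\,\Xi_e)=(\mc L_0\delta)\Xi_e+\delta\,\mc L_0\Xi_e
+\Ga\Xi_e/(Np).
\]
The real part of the expectation of each term is $O(N^{3/4})$. We are
left with $\mc L_0\Xi_e$. Using Eqs.~(\ref{Xi}) and (\ref{ratio}) and
$\Ga p=2as$, we obtain
\begin{equation}
\Ga NpP_d=\frac{2a^2}b\,\re\ev{\Xi_g}+O(N^{3/4}).
\label{reld}
\end{equation}

Equations~(\ref{rel0}) and (\ref{reld}) give
$P_d=(a/b)^2P_0+O(N^{-1/4})$. In the limit,
$P_0:P_c:P_d=b^2:b^2:a^2$, which proves Result 3.

\subsection{Rydberg decay and finite blockade}
\label{sec:imp}

Let $\ket r$ decay at rate $\Ga_{re}$. With at most one excitation, this
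adds to the master equation a term of trace norm at most $2\Ga_{re}$,
for any $N$. It changes $P_1(T)$ by at most $\Ga_{re}T$.

Now let the interaction $U=\sum_{j<k}\Delta_{jk}\sg_{rr}^j\sg_{rr}^k$ be
finite, with all $|\Delta_{jk}|\ge\Delta$. Let $\Omega$ bound both Rabi
frequencies, let $|\dot b|\le C\nu\Omega$, and start from a blockaded
state. The blockaded solution $\rho$ misses the term
$\mc V_+\rho+\mathrm{H.c.}$, where $\mc V_+=b\sum_j\sg_{re}^j\Pi_1$.

Put $X=-iU^{-1}\mc V_+$, so that $\|X\|\le\sqrt{2N}\,\Omega/\Delta$.
In the equation for $\rho+X\rho+\rho X^\dag$, the action of $U$ cancels
the missing term. Since $[\sg_{ge}^k,X]=0$, the lower field and the decay
leave only $[\mc A-\ka S_{ee},X]\rho+\mathrm{H.c.}$ The other remainders
come from the upper field, dephasing and $\dot X$. Quantum evolution
contracts the trace norm, so $P_1(T)$ changes by at most
\begin{equation}
C\,\frac{\sqrt N\,\Omega}{\Delta}
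\big[1+(\sqrt N\,\Omega+\Ga+\ga+\nu)T\big].
\end{equation}
Results 1 and 2 thus persist when this quantity is small. The condition
is sufficient, and it is far stronger than the one that worked in the
simulations of Ref.~\cite{PM}.

\section{Discussion}

We have extended the few-atom result of Ref.~\cite{PM} to every atom
number and found its leading error. The transfer is completed in the tail
of the upper pulse, where $\sqrt N\,\Omega_{er}/\Omega_{ge}$ is small,
whatever the earlier evolution. An exponential tail carries every
ensemble through this range at the same relative speed, which is why one
pulse pair works for all sizes up to an exponentially large one. The
dephasing error $2\ga/(N\Ga p)$ confirms, to first order in $\ga$, the
use of Eq.~(\ref{SA}) for the final state in Ref.~\cite{PM}.

A larger ensemble is not always better, however. Without dephasing,
fixed pulses leave a very large superatom trapped on a Jaynes-Cummings
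ladder with half an excitation on average. Under continuous driving,
Eq.~(\ref{SA}) then fails at leading order, and Eq.~(\ref{ss}) takes its
place.

The results have limits. We have not computed the constants $c$ and $C$,
so Eq.~(\ref{main}) does not certify a numerical fidelity for a given
experiment. The exponents in Eqs.~(\ref{half}) and (\ref{ss}) are not
claimed to be optimal. Those two equations assume no dephasing, and the
second takes the limit of perfect blockade before $N\to\infty$. Realistic
treatment of large clouds will also require imperfect blockade
\cite{Magro}, nonuniform fields and collective emission.

\begin{thebibliography}{99}

\bibitem{Lukin} M. D. Lukin \textit{et al.},
Phys. Rev. Lett. \textbf{87}, 037901 (2001).

\bibitem{Review} M. Saffman, T. G. Walker, and K. M\o lmer,
Rev. Mod. Phys. \textbf{82}, 2313 (2010).

\bibitem{Li} Y. Li \textit{et al.}, arXiv:2606.03922.

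\bibitem{Aggarwal} V. Aggarwal \textit{et al.}, arXiv:2602.18363.

\bibitem{Beterov} I. I. Beterov \textit{et al.},
Phys. Rev. A \textbf{84}, 023413 (2011).

\bibitem{Moller} D. M\o ller, L. B. Madsen, and K. M\o lmer,
Phys. Rev. Lett. \textbf{100}, 170504 (2008).

\bibitem{PM} D. Petrosyan and K. M\o lmer,
Phys. Rev. A \textbf{87}, 033416 (2013); arXiv:1302.0682.

\bibitem{PRM} D. Petrosyan, D. D. B. Rao, and K. M\o lmer,
Phys. Rev. A \textbf{91}, 043402 (2015); arXiv:1501.05165.

\bibitem{Honer} J. Honer, R. L\"ow, H. Weimer, T. Pfau, and
H. P. B\"uchler, Phys. Rev. Lett. \textbf{107}, 093601 (2011).

\bibitem{PHF} D. Petrosyan, M. H\"oning, and M. Fleischhauer,
Phys. Rev. A \textbf{87}, 053414 (2013); arXiv:1212.2423.

\bibitem{G1} M. G\"arttner, S. Whitlock, D. W. Sch\"onleber, and
J. Evers, Phys. Rev. A \textbf{89}, 063407 (2014); arXiv:1402.4674.

\bibitem{G2} M. G\"arttner, S. Whitlock, D. W. Sch\"onleber, and
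J. Evers, Phys. Rev. Lett. \textbf{113}, 233002 (2014); arXiv:1408.2453.

\bibitem{Ivanov} P. A. Ivanov, N. V. Vitanov, and K. Bergmann,
Phys. Rev. A \textbf{70}, 063409 (2004); \textbf{72}, 053412 (2005).

\bibitem{Lindblad} G. Lindblad,
Commun. Math. Phys. \textbf{48}, 119 (1976).

\bibitem{PSV} G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan,
\textit{Martingale approach to some limit theorems},
Duke Univ. Math. Ser. III (1977).

\bibitem{Facchi} P. Facchi and S. Pascazio,
Phys. Rev. Lett. \textbf{89}, 080401 (2002).

\bibitem{Magro} V. Magro, S. Garcia, and A. Ourjoumtsev,
arXiv:2601.18506.

\end{thebibliography}

\end{document}
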